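\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent #1.~\textit{#2}:}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Phase separation and liquid--gas coexistence]{Phase separation and liquid--gas coexistence for a non-local advection-diffusion model of active particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
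We prove that motility-induced phase separation occurs in the stationary problem for active Brownian particles whose speed decreases linearly with the angle-independent density. On every torus and for every mean density in $(0,1)$, a large P\'eclet number produces a smooth stationary solution made of an almost empty strip and an almost jammed strip. For each fixed large P\'eclet number we construct a liquid--gas interface on the line, and we show that on large tori every density between the two coexisting values is realised according to the lever rule. The coexisting densities solve two explicit equations. No moment closure or gradient expansion is used. The construction rests on the positivity of a stream function, which prevents the particles from aligning with the interface, and on an entropy flux inequality. We also identify the onset of coexistence: interfaces do not exist for $|\Pe|\leq4\sqrt{D_e}$, and they exist just above this value.
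\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study phase-separated stationary states of the equation
\begin{equation}\label{eq:main}
\partial_t f+\Pe\,\mathrm{div}\big((1-\rho)f\,\mathbf e(\theta)\big)=D_e\Delta f+\partial_\theta^2f,\qquad \rho=\int_0^{2\pi}f\dd\theta .
\end{equation}
The unknown $f$ is the density of self-propelled particles with position in the periodic cell $\Omega=(0,2\pi)^2$ and orientation $\mathbf e(\theta)=(\cos\theta,\sin\theta)$. The parameters are the P\'eclet number $\Pe\in\RR$ and the diffusion coefficient $D_e>0$. The factor $1-\rho$ models crowding: particles slow down as the density rises, and they stop at $\rho=1$.

\subsection*{Context}
Active particles accumulate where they are slow. If they are also slow where they accumulate, a suspension may split into a dilute gas and a dense liquid without any attractive force. This is \emph{motility-induced phase separation} \cite{CT}, and \eqref{eq:main} is a basic continuum model for it; see \cite{BBES1} for a formal derivation and simulations.

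The existing descriptions of the separated state are of three kinds.
\begin{enumerate}
\item \textit{Reduced equations.} Truncating the hierarchy of angular moments, or expanding in gradients, leads to equations of Cahn--Hilliard type whose interfaces can be computed \cite{SBML,Sol18}; see also \cite{FSS} for a discontinuous speed law.
\item \textit{Two orientations.} For a lattice gas of left- and right-moving particles the hierarchy closes, and the phase diagram is explicit \cite{KEBT}.
\item \textit{Numerical solutions} of the full equation and of related models \cite{BBES1,MEJB}.
\end{enumerate}

The rigorous theory of \eqref{eq:main} has concentrated on other questions. Well-posedness was established in \cite{BBES2}. Alasio, Guerand and Schulz \cite{AGS} proved that solutions and stationary states are smooth, and that solutions converge to a constant when $|\Pe|$ is small. They expect phase separation for large $|\Pe|$ and leave that regime open. Coti Zelati, Ertzbischoff and G\'erard-Varet \cite{CEG} analysed the linearisation about constants, and confirmed that for weak diffusion the instability threshold is the density $1/2$. Stationary states of other active models are studied in \cite{BS,RdW}. To our knowledge, neither a fully separated state nor a liquid--gas interface has been constructed for \eqref{eq:main}.

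\subsection*{Motivation and originality}
A linear instability does not show that two phases coexist, and it says nothing about densities below $1/2$. We construct the separated states directly. They are far from every constant, and no free energy or comparison principle is known which would produce them.

The main obstacle is specific to a continuous angle. A particle moving parallel to a planar interface has no normal velocity. Such \emph{grazing} particles could form a dense layer inside the gas, and no finite set of moment equations excludes this. We exclude it in two stages. First, the stationary current has a stream function of fixed sign. In the liquid, the density and the stream function combine into an almost holomorphic function with values in a quadrant, which limits concentration at grazing angles. Second, an entropy flux inequality shows that a dense layer in the gas would dissipate more than the interface can supply. The lower bound in this last step adapts the Modica--Mortola argument \cite{Mod}.

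The coexisting densities follow from two first integrals, both with precedents in physics. One is the balance of swim pressure; compare \cite{Sol15}. The other gives the ratio of the bulk densities on either side of a \emph{prescribed} speed profile. That this ratio is exact for active Brownian particles was found by Auschra, Holubec, S\"oker, Cichos and Kroy \cite{AHSCK}. We derive it from a quadratic identity in the spirit of Rybicki's integrals in radiative transfer \cite{Ryb}. Theorem \ref{thm:binodal} combines the two relations. Our principal contribution is the existence theory in Theorems \ref{thm:slab} and \ref{thm:lever}.

\subsection*{Plan of the paper}
The definitions and main theorems are in \S\ref{sec:setup} and \S\ref{sec:results}. In \S\ref{sec:prelim} we introduce the stream function, the first integrals and the entropy flux. Separated states at large P\'eclet number are constructed in \S\ref{sec:large}. In \S\ref{sec:coex} we determine the coexisting densities, pass to large tori, and treat the onset of coexistence. Appendix \ref{app} contains the proofs of two technical lemmas.

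\subsection*{Notations and functional setting}
We write $\TT=\RR/2\pi\mathbb Z$ and $\av g=\frac1{2\pi}\int_\TT g\dd\theta$. A prime on a function of one variable denotes its derivative. The letter $C$ stands for a positive constant which may vary between occurrences. Standard elliptic theory, including the Harnack inequality and interior H\"older and $W^{2,r}$ estimates, is used as in \cite[Ch.~8--9]{GT}.

\subsection{Definitions and problem set-up}\label{sec:setup}
We look for stationary solutions which depend on the first space coordinate $x_1$ and on $\theta$. Replacing $\theta$ by $\theta+\pi$ changes the sign of $\Pe$, so we take $\Pe>0$. We set
\[
P=\frac{|\Pe|}{\sqrt{D_e}},\qquad x=\frac{x_1}{\sqrt{D_e}},
\]
and multiply $f$ by $2\pi$. The stationary equation becomes
\begin{equation}\label{eq:stat}
\partial_x^2f+\partial_\theta^2f=\partial_x(vf\cos\theta),\qquad v=P(1-\rho),\qquad\rho=\av f .
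\end{equation}
The cell $\Omega$ corresponds to the period $2L$ with $L=\pi/\sqrt{D_e}$.

\begin{definition}[Notions of Solution]
A \emph{planar state} is a smooth solution $f\geq0$ of \eqref{eq:stat} on $\RR\times\TT$ with $\rho\leq1$.
\begin{enumerate}
\item A \emph{slab} of half-period $L$ is a $2L$-periodic planar state with $f(-x,\pi-\theta)=f(x,\theta)$. Its \emph{mean density} is $L^{-1}\int_0^L\rho\dd x$.
\item An \emph{interface} is a planar state whose density has limits $\rho_\pm$ as $x\to\pm\infty$, with $\rho_-<\rho_+$.
\end{enumerate}
\end{definition}

The Harnack inequality and a bootstrap show that all derivatives of a planar state are bounded in terms of $P$ alone. For $\rho\in[0,1)$ we define
\begin{equation}\label{eq:hE}
h(\rho)=\frac{P^2}2\rho(1-\rho)-\log(1-\rho),\qquad E(\rho)=\rho^2\Big(1+\frac{P^2}2(1-\rho)^2\Big).
\end{equation}

\subsection{Main theorems}\label{sec:results}
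The first theorem holds on tori of any size and at any density.

\begin{thm}[Phase Separation at Large P\'eclet Number]\label{thm:slab}
Let $L_0>0$ and $\eta\in(0,1/4)$. There exist $P_0,K>0$ with the following property. For all $P\geq P_0$, $L\geq L_0$ and $\phi\in[\eta,1-\eta]$, there are a positive slab of half-period $L$ and mean density $\phi$, and a point $a\in(0,L)$, such that
\[
\rho\leq\eta\quad\text{on }[0,a-K/P],\qquad\rho\geq1-\eta\quad\text{on }[a+K/P,L].
\]
\end{thm}

In particular, fix $D_e>0$ and $\phi\in(0,1)$. For all large $|\Pe|$, equation \eqref{eq:main} has a smooth positive stationary solution of mean density $\phi$, and these solutions can be chosen so that
\[
\rho\to\mathbf 1_{\{|x_1-\pi|<\phi\pi\}}\quad\text{in }L^1(\Omega)\quad\text{as }|\Pe|\to\infty .
\]
This includes the densities $\phi<1/2$, where the linear theory detects no instability.

The next theorem determines which densities can coexist. The resulting curve in the $(\rho,P)$-plane is called the \emph{binodal}.

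\begin{thm}[The Binodal]\label{thm:binodal}
If $P\leq4$, there is no interface. If $P>4$, the system
\begin{equation}\label{eq:binodal}
h(\rho_g)=h(\rho_l),\qquad E(\rho_g)=E(\rho_l),\qquad0\leq\rho_g<\rho_l<1
\end{equation}
has exactly one solution, and every interface converges uniformly in $\theta$ to $\rho_g$ at $-\infty$ and to $\rho_l$ at $+\infty$. Both densities tend to $3/4$ as $P\downarrow4$, and
\[
\rho_g\sim\frac{\sqrt2}{P},\qquad1-\rho_l\sim e^{-P/\sqrt2}\qquad\text{as }P\to\infty .
\]
\end{thm}

We then show that the whole region under the binodal is filled by two-phase states.

\begin{thm}[Coexistence and the Lever Rule]\label{thm:lever}
There exists $P_*$ such that the following holds for every $P\geq P_*$.
\begin{enumerate}
\item An interface exists.
\item Let $\phi\in(\rho_g,\rho_l)$. For all large $L$ there are a slab $f_L$ of half-period $L$ and mean density $\phi$, and a point $a_L\in(0,L)$, such that
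\[
\lim_{L\to\infty}\frac{a_L}L=\frac{\rho_l-\phi}{\rho_l-\rho_g}
\]
and
\[
\lim_{R\to\infty}\limsup_{L\to\infty}\Big(\sup_{[0,a_L-R]\times\TT}|f_L-\rho_g|+\sup_{[a_L+R,L]\times\TT}|f_L-\rho_l|\Big)=0 .
\]
\end{enumerate}
\end{thm}

Finally, the value $4$ in Theorem \ref{thm:binodal} cannot be increased.

\begin{thm}[Onset of Coexistence]\label{thm:onset}
There exists $P_1>4$ such that for every $P\in(4,P_1)$ there is an interface with strictly increasing density.
\end{thm}

\begin{rem}[Scope]
The constants $P_0$, $P_*$ and $P_1$ are not explicit. We expect interfaces for every $P>4$, but we do not prove their existence for $P_1\leq P<P_*$. We also make no claim about the uniqueness or the dynamical stability of the states constructed here.
\end{rem}

\section{Preliminary Notions}\label{sec:prelim}

In this section the speed $v=v(x)$ is a given function, and $f\geq0$ solves the linear equation
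\begin{equation}\label{eq:lin}
\partial_x^2f+\partial_\theta^2f=\partial_x(vf\cos\theta).
\end{equation}
Unless stated otherwise $v$ is Lipschitz, so that $f\in W^{2,r}_{\mathrm{loc}}$ for all $r<\infty$. The current $J=vf\cos\theta-\partial_xf$ satisfies $\partial_xJ=\partial_\theta^2f$. Hence $\av J$ is constant, and we assume that it vanishes. The \emph{stream function} $\psi$ is then defined by $\partial_\theta\psi=J$ and $\av\psi=0$, and
\begin{equation}\label{eq:CR}
\partial_xf+\partial_\theta\psi=vf\cos\theta,\qquad\partial_x\psi=\partial_\theta f .
\end{equation}
If $f>0$, these equations read $\partial_x\psi/f=\partial_\theta\log f$ and $\partial_\theta\psi/f=v\cos\theta-\partial_x\log f$. Therefore
\begin{equation}\label{eq:psi}
\partial_x\Big(\frac{\partial_x\psi}f\Big)+\partial_\theta\Big(\frac{\partial_\theta\psi}f\Big)=-v\sin\theta .
\end{equation}
We use the moments
\[
\rho=\av f,\qquad p=\av{f\cos\theta},\qquad m=\av{f\cos^2\theta},\qquad s=\av{J\cos\theta}=\av{\psi\sin\theta}.
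\]
They satisfy $|p|\leq\rho$ and $0\leq m\leq\rho$, and \eqref{eq:CR} gives
\begin{equation}\label{eq:moments}
\rho'=vp,\qquad p'=vm-s,\qquad s'=-p .
\end{equation}

\begin{lemma}[First Integrals]\label{lem:integrals}
Write $g^*(\theta)=g(\theta+\pi)$. The quantity $\mathcal E=\av{ff^*}-\av{\psi\psi^*}$ is independent of $x$. If $v=P(1-\rho)$ and $\rho<1$, so is the pressure $\Pi=Ps-\log(1-\rho)$. For a constant solution $f\equiv\rho<1$ of \eqref{eq:stat}, we have $\mathcal E=E(\rho)$ and $\Pi=h(\rho)$.
\end{lemma}

\begin{proof}
The function $ff^*$ is $\pi$-periodic, so $\av{ff^*\cos\theta}=0$. By \eqref{eq:CR},
\[
\tfrac12\av{ff^*}'=\av{f^*\partial_xf}=-\av{f^*\partial_\theta\psi}=\av{\psi\,\partial_x\psi^*}=\tfrac12\av{\psi\psi^*}' .
\]
The identity $\Pi'=0$ follows from \eqref{eq:moments}. For a constant solution, $\psi=v\rho\sin\theta$ and $s=v\rho/2$.
\end{proof}

For $f>0$ we define the \emph{entropy flux} and the angular Fisher information by
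\[
\Phi=\av{\psi\,\partial_\theta f/f},\qquad I=\av{(\partial_\theta f)^2/f}.
\]

\begin{lemma}[Entropy Flux Inequalities]\label{lem:entropy}
If $f>0$, then almost everywhere
\begin{gather}
I\geq\frac{p^2}\rho,\qquad I\geq\frac{(\rho-2m)^2}m,\label{eq:fisher}\\
\Phi'\geq-vs,\qquad(\Phi+vp)'\geq I+v'p+\frac{v^2p^2}\rho .\label{eq:flux}
\end{gather}
On an interval where $v=P(1-\rho)\geq0$,
\begin{equation}\label{eq:flux2}
(\Phi+vp)'\geq I+P^2\frac{(1-\rho)(1-2\rho)}\rho\,p^2 .
\end{equation}
The right-hand side of \eqref{eq:flux2} is at least $I-P^2$. It is at least $I/2$ wherever $\rho\leq1/2$ or $P^2(1-\rho)\leq1/2$.
\end{lemma}

\begin{proof}
We have $p=-\av{\sin\theta\,\partial_\theta f}$ and $\rho-2m=\av{\sin\theta\cos\theta\,\partial_\theta f}$. The Cauchy--Schwarz inequality gives \eqref{eq:fisher}. Multiplying \eqref{eq:psi} by $\psi$ and averaging in $\theta$, we find
\[
\Phi'=I+\av{J^2/f}-vs .
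\]
This gives the first inequality in \eqref{eq:flux}. With $\alpha=v(\cos\theta-p/\rho)$,
\[
\av{J^2/f}\geq2\av{J\alpha}-\av{\alpha^2f}=2vs-v^2m+v^2p^2/\rho ,
\]
and the second inequality follows from $p'=vm-s$. If $v=P(1-\rho)$, then $v'=-Pvp$, which yields \eqref{eq:flux2}. The last two assertions follow from $p^2/\rho\leq\min\{1,I\}$.
\end{proof}

The next lemma is proved in Appendix \ref{app}. Its most important conclusion is the sign of $\psi$.

\begin{lemma}[Prescribed Speed]\label{lem:linear}
Let $v\in C([0,L])$ be non-negative, and extend it to an even $2L$-periodic function. Let $a\in[0,L]$. Equation \eqref{eq:lin} has a unique $2L$-periodic weak solution with $\rho(a)=1/2$. This solution is positive and continuous, it satisfies $\av J=0$ and $\rho'=vp$, and
\begin{equation}\label{eq:sym}
f(x,\theta)=f(x,-\theta)=f(-x,\pi-\theta).
\end{equation}
The map $(v,a)\mapsto f$ is continuous and maps bounded sets to bounded sets, in the uniform norms. If $v$ is Lipschitz, then $p=\Phi=0$ at $x=0$ and $x=L$, and
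\begin{equation}\label{eq:sign}
\psi\sin\theta\geq0\quad\text{on }\RR\times\TT .
\end{equation}
\end{lemma}

\begin{lemma}[Representation of $s$]\label{lem:green}
Let $v\geq0$ and $p(-a)=p(b)=0$. For $-a<y<b$,
\begin{align}
s(y)&=p(y)\coth(b-y)+\int_y^bvm\,\frac{\cosh(b-x)}{\sinh(b-y)}\dd x,\label{eq:right}\\
s(y)&=-p(y)\coth(a+y)+\int_{-a}^yvm\,\frac{\cosh(a+x)}{\sinh(a+y)}\dd x.\label{eq:left}
\end{align}
If $v\leq\delta\leq1/2$ on $[y,b]$, then
\begin{equation}\label{eq:tail}
s(y)\leq p(y)\coth(b-y)+2\delta\rho(y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $s''-s=-vm$ and $s'=-p$. Multiplying by $\cosh(b-x)$ or $\cosh(a+x)$ and integrating gives the two formulae. For \eqref{eq:tail}, note that $|\rho'|\leq\rho/2$ on $[y,b]$, so $m(x)\leq\rho(y)e^{(x-y)/2}$. It remains to use $\int_0^De^{t/2}\cosh(D-t)\dd t\leq2\sinh D$.
\end{proof}

\section{Phase Separation at Large P\'eclet Number}\label{sec:large}

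We first solve a truncated problem in which the speed is forced to be large on the left of a marked point and exponentially small on its right. We then show that the truncation is inactive when $P$ is large.

\subsection{The truncated problem}
Fix $\ell\in(0,1]$, which will be a lower bound for the width of each phase, and put $S=1+\coth(\ell/2)$. The following lemma, proved in Appendix \ref{app}, controls the grazing particles.

\begin{lemma}[Non-concentration]\label{lem:nonconc}
There is $C_0=C_0(\ell)\geq1$ with the following property. Let $g\geq0$ be harmonic in $(0,\ell/2)\times\TT$ and even in $\theta$, with $\av g\leq1$. Suppose that there is $\chi\geq0$ on $(0,\ell/2)\times(0,\pi)$ such that $g-i\chi$ is a holomorphic function of $x+i\theta$ and $\frac1\pi\int_0^\pi\chi\sin\theta\dd\theta\leq S$. Then the weak limit $\nu$ of $g(x,\theta)\dd\theta/2\pi$ as $x\downarrow0$ satisfies
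\[
\nu(\{|\cos\theta|\leq\varepsilon\})\leq C_0\sqrt\varepsilon\qquad\text{for all }\varepsilon>0 .
\]
\end{lemma}

We now fix three constants which depend only on $\ell$:
\[
\varepsilon_0=(4C_0)^{-2},\qquad\kappa=\varepsilon_0/16,\qquad d=\kappa/S .
\]
Since $S\geq2/\ell$, we have $d<\ell/2$. Let $\mathcal K=\{v\in C([0,L]):0\leq v\leq P\}$. For $v\in\mathcal K$ and $a\in[\ell,L-\ell]$, let $f$ be the solution from Lemma \ref{lem:linear}, and define
\begin{equation}\label{eq:T}
\mathcal T_av(x)=\begin{cases}
P\big(1-\min\{\rho(x),\tfrac12\}\big),&0\leq x\leq a,\\[4pt]
\dfrac P2\exp\Big(-P\max\Big\{\displaystyle\int_a^xp\dd y,\ \kappa\min\{x-a,d\}\Big\}\Big),&a\leq x\leq L .
\end{cases}
\end{equation}
The two expressions agree at $x=a$. By Lemma \ref{lem:linear}, the map $(v,a)\mapsto\mathcal T_av\in\mathcal K$ is continuous, and its range is uniformly Lipschitz for fixed $P$ and $L$. Schauder's theorem shows that each $\mathcal T_a$ has a fixed point. Every fixed point is Lipschitz, so all of \S\ref{sec:prelim} applies to it.

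\subsection{Removal of the truncation}

\begin{prop}[Structure of Fixed Points]\label{prop:key}
Let $\ell\in(0,1]$ and $\eta\in(0,1/4)$. There exist $\bar P,K>0$ such that the following holds whenever $P\geq\bar P$, $L\geq2\ell$, $a\in[\ell,L-\ell]$ and $v=\mathcal T_av$. We have $v=P(1-\rho)$, so that $f$ is a slab, and
\[
\rho\leq\tfrac12\ \text{ on }[0,a],\qquad\rho\leq\eta\ \text{ on }[0,a-K/P],\qquad1-\rho(x)\leq\tfrac12e^{-\kappa P\min\{x-a,d\}}\ \text{ on }[a,L].
\]
\end{prop}

\begin{proof}
If the statement failed, there would be fixed points with $P=P_n\to\infty$ which violate it with $K=n$. It therefore suffices to take any sequence of fixed points with $P_n\to\infty$, and to find a subsequence and a constant $K$ for which the conclusion holds when $n$ is large. We omit the index $n$ and pass to subsequences freely.

We translate the marked point to the origin. The interval becomes $[-a,b]$ with $a,b\geq\ell$, and $\rho(0)=1/2$. Set
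\[
\tau(x)=\int_0^xv\dd y,\qquad\sigma(x)=\int_0^xp\dd y=s(0)-s(x),\qquad\delta=\tfrac P2e^{-\kappa dP}.
\]
By \eqref{eq:T},
\begin{equation}\label{eq:vbounds}
\tfrac P2\leq v\leq P\ \text{ on }[-a,0],\qquad v\leq\tfrac P2e^{-\kappa Px}\ \text{ on }[0,d],\qquad v\leq\delta\ \text{ on }[d,b].
\end{equation}

\step{1}{The inner layer} Since $|\rho'|\leq v\rho$, we have $\rho\leq e^{|\tau|}/2$. By \eqref{eq:vbounds}, $\tau$ and $\rho$ are bounded on $[0,\ell]$, uniformly in $n$. Estimate \eqref{eq:tail} bounds $s(\ell/2)$. As $|s'|\leq\rho$, for each $T>0$ the function $s$ is uniformly bounded on
\[
X_T=\{x\in[-a,\ell]:\tau(x)\geq-T\}\subset[-2T/P,\ell].
\]

Fix $x\in X_T$ and $\xi\in C^1([-1,1])$, and let $Z(y,c)=e^{(\tau(x)-\tau(y))c}\xi(c)$. By \eqref{eq:CR} and \eqref{eq:sign},
\[
\Big|\frac{\mathrm d}{\mathrm dy}\av{f\,Z(y,\cos\theta)}\Big|=\big|\av{\psi\sin\theta\,\partial_cZ(y,\cos\theta)}\big|\leq s(y)\sup_c|\partial_cZ(y,c)| .
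\]
Integration from $0$ to $x$ gives
\begin{equation}\label{eq:transport}
\big|\av{f(x,\cdot)\,\xi(\cos\theta)}-\av{f(0,\cdot)\,e^{\tau(x)\cos\theta}\xi(\cos\theta)}\big|\leq C_T\|\xi\|_{C^1}|x| .
\end{equation}
We may assume that $f(0,\theta)\dd\theta/2\pi$ converges weakly to an even measure $\mu$ of mass $1/2$. Let $M(t)=\int e^{t\cos\theta}\dd\mu$. For fixed $T$ and $R$, \eqref{eq:transport} shows that
\begin{equation}\label{eq:layer}
(\rho,p,m)=(M,M',M'')\circ\tau+o(1)\quad\text{uniformly on }X_T\cap\{x\leq R/P\}.
\end{equation}

\step{2}{Particles at the interface point into the liquid} We use \eqref{eq:left} at $y=0$ and the inequality $\cosh(a+x)\geq e^x\sinh a$. They give
\[
\int_{-a}^0vm\,e^x\dd x\leq s(0)+\tfrac12\coth\ell\leq C .
\]
Changing variables to $t=\tau(x)$ and using \eqref{eq:layer}, we get $M'(0)-M'(-T)\leq C$, with $C$ independent of $T$. If $\mu$ charged the set $\{\cos\theta<0\}$, then $M'(-T)$ would tend to $-\infty$. Hence $\mu$ is supported in $\{\cos\theta\geq0\}$. In particular $M'\geq0$.

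\step{3}{No concentration at grazing angles} We may assume that $\tau(d)\to\tau_\infty\geq0$. By \eqref{eq:vbounds}, $\tau(x)\to\tau_\infty$ for every fixed $x\in(0,\ell]$. Set $\nu=e^{\tau_\infty\cos\theta}\mu$. Step 2 gives $\nu\geq\mu$.

We claim that $\nu$ has mass at most $1$. For fixed $R$, \eqref{eq:layer} gives $p\geq-o(1)$ on $[0,R/P]$. Since $v\leq\frac P2e^{-P\sigma}$ and $\sigma'=p$,
\[
\rho(R/P)-\tfrac12=\int_0^{R/P}vp\dd x\leq\int_0^{R/P}\tfrac P2e^{-P\sigma}\sigma'\dd x+o(1)\leq\tfrac12+o(1).
\]
Moreover $|\tau(d)-\tau(R/P)|\leq e^{-\kappa R}/(2\kappa)$. Letting $n\to\infty$ and then $R\to\infty$, we find $M(\tau_\infty)\leq1$, as claimed.

The non-negative functions $f$ and $\psi$ are locally bounded in $L^1$ on $(0,\ell/2)\times\TT$ and $(0,\ell/2)\times(0,\pi)$, respectively. Let $g$ and $\chi$ be their weak limits as measures. On these sets $v\to0$ locally uniformly. By \eqref{eq:lin}, \eqref{eq:CR} and Weyl's lemma, $g$ is harmonic and $g-i\chi$ is holomorphic. By \eqref{eq:transport}, the boundary measure of $g$ is $\nu$.

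Since $\rho'=vp$, we have $\rho(y)\to M(\tau_\infty)\leq1$ for every $y\in(0,\ell/2]$. Then \eqref{eq:tail} gives $\limsup s(y)\leq\coth(\ell/2)$. Thus Lemma \ref{lem:nonconc} applies, and
\[
\mu(\{|\cos\theta|\leq\varepsilon\})\leq C_0\sqrt\varepsilon\qquad\text{for all }\varepsilon>0 .
\]
Together with Step 2 and the choice of $\varepsilon_0$, this yields
\begin{equation}\label{eq:M}
M'(0)\geq\varepsilon_0\big(\tfrac12-\tfrac14\big)=4\kappa,\qquad M'>0\ \text{ on }\RR,\qquad\lim_{t\to-\infty}M(t)=0 .
\end{equation}
Also $|s(0)-s(y)|\leq Cy$. Hence, for large $n$,
\begin{equation}\label{eq:ps}
p(0)\geq3\kappa,\qquad s(0)\leq S .
\end{equation}

\step{4}{The liquid side} As long as $p\geq0$ on $[0,x]$, we have $s\leq S$ and $p'\geq-S$ there. By \eqref{eq:ps} and $d=\kappa/S$, it follows that $p\geq2\kappa$ and $\sigma(x)\geq2\kappa x$ on $[0,d]$.

Suppose that there is a first point $y\in(d,b]$ with $\sigma(y)=\kappa d$. Then $p(y)\leq0$. On $[0,y]$ we have $v=\frac P2e^{-P\sigma}$, so $(\rho+v/P)'=0$. Therefore $v=P(1-\rho)$ on $[0,y]$, and $\rho(y)\leq1$. By \eqref{eq:right}, $s(0)\geq p(0)$, whence
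\[
s(y)=s(0)-\kappa d\geq2\kappa .
\]
If $y<b$, this contradicts \eqref{eq:tail}, which gives $s(y)\leq2\delta$. If $y=b$, then $\sigma'(b)=0$ and $\sigma''(b)\leq\delta-2\kappa<0$. Thus $\sigma<\kappa d$ just to the left of $b$, contrary to the choice of $y$.

Hence $\sigma\geq\kappa\min\{x,d\}$ on $[0,b]$. As above, $v=\frac P2e^{-P\sigma}=P(1-\rho)$ on $[0,b]$. This proves the assertions on the liquid side.

We also record a bound on the entropy flux. For large $n$ we have $P^2(1-\rho)\leq P\delta\leq1/2$ on $[d,b]$. By Lemma \ref{lem:entropy}, $\Phi+vp$ is non-decreasing there. It vanishes at $b$, so $\Phi(d)\leq0$. The first inequality in \eqref{eq:flux} then gives
\begin{equation}\label{eq:Phi0}
\Phi(0)\leq\int_0^dvs\dd x\leq\frac S{2\kappa}.
\end{equation}

\step{5}{The entropy flux available to the gas} On $[-a,0]$ we have $v=V(\rho)$, where $V(r)=P(1-\min\{r,1/2\})\geq P/2$. By \eqref{eq:moments}, $s+\int_0^\rho\mathrm dr/V(r)$ is constant on this interval. Hence
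\[
s\leq s(0)+1/P\leq S_1:=S+1\qquad\text{on }[-a,0].
\]

Let $\varepsilon\in(0,\eta/2)$, to be fixed in Step 6. By \eqref{eq:M} there is $T$ with $M(-T)<\varepsilon$. Define $y_1\in[-2T/P,0)$ by $\tau(y_1)=-T$. For large $n$, \eqref{eq:layer} gives
\begin{equation}\label{eq:y1}
\rho(y_1)\leq\varepsilon,\qquad p\geq\tfrac12M'(-T)>0\quad\text{on }[y_1,0].
\end{equation}
Since $p(-a)=0$, for large $n$ there is a largest point $y_2\in(-a,y_1)$ at which $p=\sqrt{\varepsilon/P}$. On $[y_2,y_1]$ we have $p\geq\sqrt{\varepsilon/P}$. Thus $\rho$ is increasing and at most $\varepsilon$ there, and
\[
\int_{y_2}^0vs\dd x=\int_{y_2}^{y_1}\frac{s\rho'}p\dd x+\int_{y_1}^0vs\dd x\leq S_1\sqrt{\varepsilon P}+S_1T .
\]
Using $\Phi'\geq-vs$, \eqref{eq:Phi0} and $v\leq P$, we conclude that
\begin{equation}\label{eq:supply}
(\Phi+vp)(y_2)\leq(S_1+1)\sqrt{\varepsilon P}+S_1T+\frac S{2\kappa}.
\end{equation}

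\step{6}{The cost of a dense layer in the gas} Suppose that $\rho>\eta$ somewhere in $[-a,y_2]$. We show that this is incompatible with \eqref{eq:supply}.

Almost everywhere on $[-a,0]$ we have $(\Phi+vp)'\geq I$. This follows from \eqref{eq:flux2} on $\{\rho<1/2\}$, and from \eqref{eq:flux} on $\{\rho\geq1/2\}$, where $v'=0$ almost everywhere. On $\{\rho\leq1/4\}$, \eqref{eq:flux2} gives the stronger bound
\begin{equation}\label{eq:dilute}
(\Phi+vp)'\geq I+P^2p^2 .
\end{equation}
Let $\Lambda$ be the tent function of height $1$ supported in $[\eta/2,\eta]$, so that $|\Lambda'|\leq4/\eta$. Set
\[
\beta=\frac\eta{8S_1},\qquad B=\beta^2P\Lambda(\rho).
\]
By \eqref{eq:moments} and $4\beta^2/\eta\leq1/2$,
\begin{equation}\label{eq:Bp}
(Bp)'=B(vm-s)+\beta^2P\Lambda'(\rho)vp^2\geq B(vm-s)-\tfrac12P^2p^2 .
\end{equation}
On $\{\eta/2<\rho<\eta\}$ we have $v\geq3P/4$ and $Bv\leq\beta^2P^2$. For $P\geq4/\beta$, the second inequality in \eqref{eq:fisher} therefore yields
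\[
I+Bvm\geq\frac{\rho^2}m+(4+Bv)m-4\rho\geq\frac{2\rho Bv}{\sqrt{4+Bv}+2}\geq\frac{\rho Bv}{\beta P}\geq3S_1B .
\]
We combine this with \eqref{eq:dilute}, \eqref{eq:Bp}, $s\leq S_1$ and $|\rho'|\leq P|p|$. The result is
\[
(\Phi+vp+Bp)'\geq\tfrac12P^2p^2+2\beta^2P\Lambda(\rho)\geq2\beta\sqrt{P\Lambda(\rho)}\,|\rho'|
\]
on $\{\eta/2<\rho<\eta\}$. Off this set, $(Bp)'=0$ almost everywhere and the left-hand side is non-negative.

Now $\Phi=p=0$ at $-a$, and $B(y_2)=0$. Between these two points $\rho$ crosses the whole interval $[\eta/2,\eta]$. Hence
\[
(\Phi+vp)(y_2)\geq2\beta\sqrt P\int_{\eta/2}^\eta\sqrt{\Lambda(r)}\dd r=\tfrac23\beta\eta\sqrt P .
\]
Choose $\varepsilon$ so that $(S_1+1)\sqrt\varepsilon\leq\beta\eta/2$. For large $n$, this contradicts \eqref{eq:supply}.

Thus $\rho\leq\eta$ on $[-a,y_1]$. By \eqref{eq:y1}, $\rho$ increases to $1/2$ on $[y_1,0]$. It follows that $v=P(1-\rho)$ on $[-a,0]$, and we may take $K=2T$. Finally, $v=P(1-\rho)$ on $\RR$ by symmetry and periodicity, and elliptic regularity shows that $f$ is smooth.
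\end{proof}

\subsection{Prescribing the mean density}
Let $\bar\rho(v,a)$ be the mean density of the solution from Lemma \ref{lem:linear}. For an interval $A=[a_-,a_+]\subset[\ell,L-\ell]$, let $\mathrm{pr}_A$ be the nearest-point projection onto $A$. By Schauder's theorem, the map
\begin{equation}\label{eq:map}
(v,a)\mapsto\big(\mathcal T_av,\ \mathrm{pr}_A(a+\bar\rho(v,a)-\phi)\big)
\end{equation}
has a fixed point in $\mathcal K\times A$. Suppose that
\begin{equation}\label{eq:ends}
\bar\rho>\phi\ \text{ for all fixed points of }\mathcal T_{a_-},\qquad\bar\rho<\phi\ \text{ for all fixed points of }\mathcal T_{a_+}.
\end{equation}
Then any fixed point of \eqref{eq:map} has $a_-<a<a_+$, and consequently $\bar\rho=\phi$.

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Take $\ell=\min\{1,\eta L_0/4\}$ and $A=[\eta L/4,L-\eta L/4]$. Apply Proposition \ref{prop:key} with $\eta/8$ in place of $\eta$. After increasing $K$ and $\bar P$, every fixed point of $\mathcal T_a$ with $a\in A$ satisfies $\rho\leq\eta/8$ on $[0,a-K/P]$ and $\rho\geq1-\eta/8$ on $[a+K/P,L]$. For $P$ large in terms of $\eta$ and $L_0$, it follows that
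\[
\Big|\bar\rho-\Big(1-\frac aL\Big)\Big|\leq\frac\eta8+\frac{2K}{PL}\leq\frac\eta2 .
\]
This implies \eqref{eq:ends} for every $\phi\in[\eta,1-\eta]$. A fixed point of \eqref{eq:map} gives the required slab.
\end{proof}

\section{Coexistence of Liquid and Gas}\label{sec:coex}

\subsection{The coexisting densities}

\begin{proof}[Proof of Theorem \ref{thm:binodal}]
The proof has three steps.

\step{1}{Limits of an interface} Let $f$ be an interface. Any limit $g$ of its translates at $\pm\infty$ solves \eqref{eq:lin} with a constant speed $v$, and has bounded derivatives. For such a solution,
\[
\av{g\,\partial_xg-\tfrac12vg^2\cos\theta}'=\av{(\partial_xg)^2+(\partial_\theta g)^2}.
\]
The bracket on the left is bounded, so $\nabla g\in L^2$ and $\nabla g\to0$ at infinity. The bracket then tends to zero at both ends, and $g$ is constant. Hence $f\to\rho_\pm$ together with its derivatives, and $\av J=0$.

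Since $\rho'=P(1-\rho)p$ and $\rho$ is not constant, we have $\rho<1$ everywhere. The pressure $\Pi$ is constant and $s$ is bounded, so $\rho_+<1$ as well. By Lemma \ref{lem:integrals}, the pair $(\rho_-,\rho_+)$ solves \eqref{eq:binodal}.

\step{2}{An equal-area rule} We compute
\begin{equation}\label{eq:hprime}
(1-\rho)h'(\rho)=1-\tfrac{P^2}2(1-\rho)(2\rho-1).
\end{equation}
The maximum of $(1-\rho)(2\rho-1)$ is $1/8$, attained at $\rho=3/4$. For $P\leq4$ the function $h$ is thus strictly increasing, and \eqref{eq:binodal} has no solution. For $P>4$ it decreases on an interval $(\rho_1,\rho_2)$ centred at $3/4$, and increases elsewhere.

Given $\Pi$, let $W(\rho)=\rho^2+2P^{-2}(\Pi+\log(1-\rho))^2$. Then $W=E$ at each root of $h=\Pi$, and $W'=4P^{-2}(h-\Pi)/(1-\rho)$. Hence \eqref{eq:binodal} is equivalent to
\[
h(\rho_g)=h(\rho_l)=\Pi,\qquad\int_{\rho_g}^{\rho_l}\frac{h(\rho)-\Pi}{1-\rho}\dd\rho=0 .
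\]
The integrand must change sign. Therefore $h(\rho_2)<\Pi<h(\rho_1)$, and $\rho_g,\rho_l$ are the outer two of the three roots of $h=\Pi$. The integral between the outer roots is continuous and strictly decreasing in $\Pi$. It is positive at $\Pi=h(\rho_2)$ and negative at $\Pi=h(\rho_1)$, so it has exactly one zero $\Pi_*$.

\step{3}{Asymptotics} As $P\downarrow4$, the points $\rho_1,\rho_2$ tend to $3/4$. So do $\rho_g,\rho_l$, because $h$ is strictly increasing for $P=4$.

As $P\to\infty$, we have $\rho_g<\rho_1\to1/2$ and $1-\rho_l<1-\rho_2=O(P^{-2})$. Thus $E(\rho_g)=E(\rho_l)=1+O(P^{-2})$, which gives $P\rho_g(1-\rho_g)=\sqrt2+O(P^{-2})$. It follows that $\Pi_*=h(\rho_g)=P/\sqrt2+O(P^{-1})$. The equation $h(\rho_l)=\Pi_*$ shows first that $1-\rho_l$ is exponentially small, and then that $-\log(1-\rho_l)=P/\sqrt2+O(P^{-1})$.
\end{proof}

\subsection{Large tori}

\begin{proof}[Proof of Theorem \ref{thm:lever}]
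Apply Proposition \ref{prop:key} with $\ell=1$ and $\eta=1/8$. Choose $P_*\geq\max\{\bar P,5\}$ so that $P^2e^{-\kappa dP}\leq1$ for all $P\geq P_*$, and fix such a $P$. Define
\[
\mathcal G=[0,\tfrac12],\qquad\mathcal L=\{\rho<1:P^2(1-\rho)\leq\tfrac12\}.
\]
By \eqref{eq:hprime}, $h$ is strictly increasing on each of these two disjoint intervals.

Consider any sequence of fixed points $f_n$, translated to $[-a_n,b_n]$ as before, with $a_n,b_n\to\infty$. Their densities lie in $\mathcal G$ on $[-a_n,0]$ and in $\mathcal L$ on $[d,b_n]$. The function $\Phi+vp$ vanishes at both endpoints, so Lemma \ref{lem:entropy} gives
\begin{equation}\label{eq:Ibound}
\int_{-a_n}^{b_n}I\dd x\leq2P^2d .
\end{equation}
The $f_n$ are bounded with all their derivatives. Along a subsequence, their pressures $\Pi_n=Ps_n(0)+\log2$ converge to some $\Pi>0$. Since $s_n\geq0$, we have $\rho_n\leq1-e^{-\Pi_n}$, so the densities stay away from $1$.

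\step{1}{The interface} Let $f$ be a subsequential limit of $f_n$. By \eqref{eq:Ibound}, $\partial_\theta f\in L^2(\RR\times\TT)$. Any limit of its translates at $\pm\infty$ is therefore independent of $\theta$. Such a limit has $p=0$, so it is a constant, and this constant is a root of $h=\Pi$. There is at most one root in $\mathcal G$ and at most one in $\mathcal L$. Hence $f$ is an interface, which proves (1). By Theorem \ref{thm:binodal}, these two roots are $\rho_g$ and $\rho_l$.

\step{2}{Away from the interface} Let $y_n\in[-a_n,b_n]$ with $|y_n|\to\infty$, and let $g$ be a subsequential limit of $f_n(\cdot+y_n,\cdot)$. By the reflection symmetry, the density of $g$ lies entirely in $\mathcal G$ or entirely in $\mathcal L$, and again $\partial_\theta g\in L^2$. As in Step 1, $g$ converges at both ends to the same constant, $\rho_g$ or $\rho_l$. In particular $g>0$, and $\Phi+vp\to0$ at both ends. Lemma \ref{lem:entropy} gives $(\Phi+vp)'\geq I/2$ on $\RR$. Thus $I\equiv0$, and $g$ is that constant. Since the points $y_n$ were arbitrary,
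\begin{equation}\label{eq:bulk}
\lim_{R\to\infty}\limsup_{n\to\infty}\Big(\sup_{[-a_n,-R]\times\TT}|f_n-\rho_g|+\sup_{[R,b_n]\times\TT}|f_n-\rho_l|\Big)=0 .
\end{equation}

\step{3}{The lever rule} Every sequence of fixed points with $a_n,b_n\to\infty$ satisfies \eqref{eq:bulk}. Hence, uniformly over the fixed points of $\mathcal T_a$,
\begin{equation}\label{eq:mean}
\bar\rho-\frac{a\rho_g+(L-a)\rho_l}L\to0\qquad\text{as }\min\{a,L-a\}\to\infty .
\end{equation}
Given $\phi\in(\rho_g,\rho_l)$, choose $\vartheta>0$ with $\rho_g+\vartheta(\rho_l-\rho_g)<\phi<\rho_l-\vartheta(\rho_l-\rho_g)$, and let $A=[\vartheta L,(1-\vartheta)L]$. For large $L$, \eqref{eq:mean} implies \eqref{eq:ends}. A fixed point of \eqref{eq:map} is then a slab of mean density $\phi$. Assertion (2) follows from \eqref{eq:bulk} and \eqref{eq:mean}.
\end{proof}

\subsection{The onset of coexistence}
We regard \eqref{eq:CR} as an evolution equation in $x$, and use the centre manifold theorem in the following form \cite[Ch.~2]{HI}. Consider $y'=\mathcal Ay+\mathcal R(y,\lambda)$ in a Hilbert space. Assume that $\mathcal A$ has compact resolvent and that $\|(ik-\mathcal A)^{-1}\|\leq C/|k|$ for large real $k$. Assume that $\mathcal R$ is smooth on $D(\mathcal A)\times\RR$, with $\mathcal R(0,0)=0$ and $D_y\mathcal R(0,0)=0$. Then for small $\lambda$ there is a locally invariant manifold, of class $C^3$ jointly with $\lambda$, which contains all small solutions defined on $\RR$. It is a graph over the centre subspace of $\mathcal A$, it is tangent to this subspace at the origin when $\lambda=0$, and it inherits the reversibility of the equation.

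\begin{proof}[Proof of Theorem \ref{thm:onset}]
We apply this to \eqref{eq:CR} with $v=P(1-\av f)$, in the space of pairs $(f,\psi)\in L^2(\TT)^2$ with $f$ even and $\psi$ odd. The base point is $P=4$, $f=\frac34$, $\psi=\frac34\sin\theta$. The linearisation is
\[
\mathcal A(g,\chi)=\big((g-3\av g)\cos\theta-\partial_\theta\chi,\ \partial_\theta g\big),
\]
with $H^1$ pairs as its domain. It is a bounded perturbation of a self-adjoint operator with compact resolvent, so the hypotheses hold. The reversing symmetry $\theta\mapsto\pi-\theta$ preserves $\rho$, $s$ and $\mathcal E$, and changes the sign of $p$.

\step{1}{The centre subspace} Write $g=\sum_{n\geq0}g_n\cos n\theta$ and $\chi=\sum_{n\geq1}\chi_n\sin n\theta$. The linearised equation determines $\chi$ from $g$, and gives
\[
g_0'=\tfrac12g_1,\qquad g_1''=\tfrac12g_2',\qquad g_n''-n^2g_n=\tfrac12(g_{n-1}+g_{n+1})'\quad(n\geq2).
\]
Suppose that a solution is proportional to $e^{ikx}$ with $k\in\RR\setminus\{0\}$. Multiply the $n$-th equation by $\bar g_n$, sum over $n\geq1$, and take real parts. This gives $k^2|g_1|^2+\sum_{n\geq2}(k^2+n^2)|g_n|^2=0$, so the solution vanishes.

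The generalised kernel corresponds to solutions which are polynomial in $x$. For these, the equations with $n\geq2$ give $g_2=-g_1'/8$ up to terms of lower degree. The equation for $g_1$ then forces $g_1''=0$. The solutions are
\[
g_0=\gamma+\tfrac12\alpha x+\tfrac14\beta x^2,\qquad g_1=\alpha+\beta x,\qquad g_2=-\tfrac18\beta,\qquad g_n=0\quad(n\geq3),
\]
with $\chi_1=-2g_0-\frac{17}{16}\beta$, $\chi_2=\frac14g_1$, $\chi_3=-\frac1{48}\beta$ and $\chi_n=0$ for $n\geq4$. At $x=0$, the corresponding variations of $(\rho,p,\Pi)$ are $(\gamma,\frac12\alpha,-\frac{17}8\beta)$.

\step{2}{The reduced system} By Step 1, $(\rho,p,\Pi)$ are coordinates on the centre manifold. The flow on it reads
\[
\rho'=P(1-\rho)p,\qquad p'=G(\rho,p,\Pi,P),\qquad\Pi'=0 .
\]
The functions $G$ and $\mathcal E$ are even in $p$, and $\partial_\Pi G=-4/17$ at the base point. The equilibria are the constant states, so $G(\rho,0,\Pi,P)=0$ exactly when $h(\rho)=\Pi$. Near the base point, $G(\rho,0,\Pi,P)$ therefore has the sign of $h(\rho)-\Pi$.

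In terms of the Fourier coefficients of $f$ and $\psi$,
\[
\mathcal E=\rho^2+2s^2-2p^2+\tfrac12\sum_{n\geq2}(-1)^n(f_n^2-\psi_n^2).
\]
Here $s$ is determined by $(\rho,\Pi,P)$, and the coefficients with $n\geq2$ vanish at the base point. In the direction of $p$ we have $\psi_2=p/2$ to first order, and the other such coefficients vanish to first order. Hence $\partial_p^2\mathcal E=-17/4$ at the base point. Conservation of $\mathcal E$ gives
\[
P(1-\rho)\,\partial_\rho\mathcal E=-G\,\partial_p^2\mathcal E\qquad\text{at }p=0 .
\]
Thus $\partial_\rho\mathcal E$ also has the sign of $h(\rho)-\Pi$ at $p=0$.

\step{3}{The connecting orbit} Let $P>4$ be close to $4$, and take $\Pi=\Pi_*$. By Theorem \ref{thm:binodal}, the constants $\rho_g$ and $\rho_l$ lie on the centre manifold and have the same value $E_*$ of $\mathcal E$. Between them, $h-\Pi_*$ is first positive and then negative. By Step 2, $\mathcal E>E_*$ on the segment $\{p=0,\ \rho_g<\rho<\rho_l\}$. Since $\partial_p^2\mathcal E<0$, the level set $\{\mathcal E=E_*\}$ contains a small arc $p=p(\rho)>0$ joining the two equilibria. This arc is an orbit along which $\rho'>0$. The corresponding solution is uniformly close to $3/4$, and it is smooth by elliptic regularity. It is the required interface.
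\end{proof}

\appendix
\section{Proofs of Technical Lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:linear}}
On the torus $(\RR/2L\mathbb Z)\times\TT$, equation \eqref{eq:lin} defines a Fredholm operator of index zero from $H^1$ to $H^{-1}$. By the strong maximum principle, the kernel of the adjoint consists of the constants. The solutions therefore form a line.

If $f$ is a solution, Kato's inequality shows that $|f|$ is a subsolution. Testing with the constant $1$ shows that $|f|$ is a solution. By the Harnack inequality, the line is spanned by a positive function. The Harnack, H\"older and energy estimates are uniform for bounded $v$. They give the boundedness of $(v,a)\mapsto f$, and its continuity follows from compactness and uniqueness.

Uniqueness also gives \eqref{eq:sym}, because both reflections preserve the equation and the mass. It follows that $J(-x,\pi-\theta)=-J(x,\theta)$. Hence $\av J=0$, that is, $\rho'=vp$.

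Now let $v$ be Lipschitz. As $J$ is even in $\theta$, the function $\psi=\int_0^\theta J\dd\theta'$ is odd and vanishes at $\theta=0$ and $\theta=\pi$. It satisfies $\psi(-x,\pi-\theta)=\psi(x,\theta)$. At $x=0$ and $x=L$, both $f$ and $\psi$ are thus invariant under $\theta\mapsto\pi-\theta$, which gives $p=\Phi=0$. Finally, test \eqref{eq:psi} with $\psi_-=\max\{-\psi,0\}$ on $(\RR/2L\mathbb Z)\times(0,\pi)$. We obtain
\[
\iint\frac{|\nabla\psi_-|^2}f\dd\theta\dd x=-\iint v\,\psi_-\sin\theta\dd\theta\dd x\leq0 .
\]
Hence $\psi\geq0$ for $0<\theta<\pi$, and \eqref{eq:sign} follows by oddness.\qed

\subsection{Proof of Lemma \ref{lem:nonconc}}
All constants in this proof depend only on $\ell$. Let $w=g-i\chi$, $r=\ell/4$ and $z_0=r+i\pi/2$. The disc of radius $r$ about $z_0$ lies in the domain of $w$, and $\sin\theta\geq1/2$ on it. By the mean value property, $|w(z_0)|\leq C$.

Since $w$ takes values in a quadrant, $\mathrm{Re}(iw^2)=2g\chi\geq0$. The Herglotz representation in the disc gives
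\[
|w(z)|^2\leq\frac{3r\,|w(z_0)|^2}{r-|z-z_0|}.
\]
In particular, $g(t,\pi/2)\leq Ct^{-1/2}$ for $0<t\leq r$.

On the other hand, $g$ is non-negative and harmonic in the half-disc $\{x>0,\ |z-i\pi/2|<2r\}$. It therefore dominates the Poisson integral of its boundary measure on the diameter. For $|\theta-\pi/2|\leq t\leq r$, the Poisson kernel of the half-disc with pole at $(t,\pi/2)$ is at least $1/(4\pi t)$. Hence
\[
\nu([\pi/2-t,\pi/2+t])\leq Ct\,g(t,\pi/2)\leq C\sqrt t\qquad\text{for }0<t\leq r .
\]
The same bound holds around $-\pi/2$, by evenness. This proves the lemma for small $\varepsilon$. For the remaining values it follows from $\nu(\TT)\leq1$.\qed

\begin{thebibliography}{99}

\bibitem{AGS} L.~Alasio, J.~Guerand and S.~Schulz, \emph{Regularity and trend to equilibrium for a non-local advection-diffusion model of active particles}, arXiv preprint (March 2024).

\bibitem{AHSCK} S.~Auschra, V.~Holubec, N.~A.~S\"oker, F.~Cichos and K.~Kroy, \emph{Polarization-density patterns of active particles in motility gradients}, Phys. Rev. E \textbf{103} (2021); arXiv:2010.16234.

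\bibitem{BBES1} M.~Bruna, M.~Burger, A.~Esposito and S.~M.~Schulz, \emph{Phase separation in systems of interacting active Brownian particles}, SIAM J. Appl. Math. \textbf{82} (2022); arXiv:2110.07054.

\bibitem{BBES2} M.~Bruna, M.~Burger, A.~Esposito and S.~M.~Schulz, \emph{Well-posedness of an integro-differential model for active Brownian particles}, SIAM J. Math. Anal. \textbf{54} (2022); arXiv:2111.13245.

\bibitem{BS} M.~Burger and S.~Schulz, \emph{Well-posedness and stationary states for a crowded active Brownian system with size-exclusion}, arXiv:2309.17326.

\bibitem{CT} M.~E.~Cates and J.~Tailleur, \emph{Motility-induced phase separation}, Annu. Rev. Condens. Matter Phys. \textbf{6} (2015); arXiv:1406.3533.

\bibitem{CEG} M.~Coti Zelati, L.~Ertzbischoff and D.~G\'erard-Varet, \emph{Stability analysis for active Brownian particle models}, arXiv:2512.17649.

\bibitem{FSS} A.~Fischer, F.~Schmid and T.~Speck, \emph{Quorum-sensing active particles with discontinuous motility}, arXiv:1909.12758.

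\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HI} M.~Haragus and G.~Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}, Springer, 2011.

\bibitem{KEBT} M.~Kourbane-Houssene, C.~Erignoux, T.~Bodineau and J.~Tailleur, \emph{Exact hydrodynamic description of active lattice gases}, Phys. Rev. Lett. \textbf{120} (2018); arXiv:1801.08952.

\bibitem{MEJB} J.~Mason, C.~Erignoux, R.~Jack and M.~Bruna, \emph{Exact hydrodynamics and onset of phase separation for an active exclusion process}, arXiv:2307.11673.

\bibitem{Mod} L.~Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem{RdW} M.~Rakotomalala and O.~de Wit, \emph{Existence of spot and lane stationary solutions for an ant active matter PDE model}, arXiv:2601.16820.

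\bibitem{Ryb} G.~B.~Rybicki, \emph{Integrals of the transfer equation. I}, Astrophys. J. \textbf{213} (1977), 165.

\bibitem{Sol18} A.~P.~Solon, J.~Stenhammar, M.~E.~Cates, Y.~Kafri and J.~Tailleur, \emph{Generalized thermodynamics of motility-induced phase separation: phase equilibria, Laplace pressure, and change of ensembles}, New J. Phys. \textbf{20} (2018); arXiv:1803.06159.

\bibitem{Sol15} A.~P.~Solon, J.~Stenhammar, R.~Wittkowski, M.~Kardar, Y.~Kafri, M.~E.~Cates and J.~Tailleur, \emph{Pressure and phase equilibria in interacting active Brownian spheres}, Phys. Rev. Lett. \textbf{114} (2015), 198301.

\bibitem{SBML} T.~Speck, J.~Bialk\'e, A.~M.~Menzel and H.~L\"owen, \emph{Effective Cahn--Hilliard equation for the phase separation of active Brownian particles}, Phys. Rev. Lett. \textbf{112} (2014), 218304.

\end{thebibliography}

\end{document}
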